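\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf\Large Number of bands and unimodality for spectral densities of Wigner-type matrices}
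\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the bands, that is, the intervals of positivity, of the limiting spectral density of a Wigner-type random matrix whose variance profile consists of $n\times n$ constant or H\"older continuous blocks. Ajanki, Erd\H{o}s and Kr\"uger conjectured that there are at most $2n-1$ bands. We prove that: (1) the largest possible number of bands is exactly $2^n-1$, so that the conjecture is false for every $n\ge3$; (2) for profiles of a fixed rank $r$ the largest number has order $n^r$; (3) if the variances differ by a factor of at most $K$, then a linear bound $CK^{11}n$ does hold; (4) if $K\le2$ then the density is unimodal, and the constant $2$ is optimal. We also give a description of the level sets of the density by Poisson kernels in the subordination variables.
\end{abstract}

\section{Introduction}

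In random matrix theory, the semicircle distribution describes the eigenvalues of a large Hermitian matrix whose entries are independent, centered and of equal variance. In a {\it Wigner-type matrix} the variances may differ: in dimension $M$ the $(i,j)$ entry has variance $s_{i/M,\,j/M}/M$, where the {\it variance profile} $s$ is a symmetric nonnegative function on $[0,1]^2$. The limiting eigenvalue distribution $\rho$ is then determined by the {\it quadratic vector equation}
\begin{equation}\label{eq:QVE}
-\frac1{m_x(z)}=z+a_x+\int_0^1 s_{xy}\,m_y(z)\,dy,\qquad x\in[0,1],\ z\in\Cp,
\end{equation}
through the formula $\int_0^1m_x(z)\,dx=\int_\R(\lambda-z)^{-1}\rho(d\lambda)$ (see \cite{Shl96,AEK17b}). The real function $a$ accounts for means of the diagonal entries, and $a=0$ for centered matrices. In the language of free probability, \eqref{eq:QVE} describes free convolution with an operator-valued semicircle distribution.

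Unlike the semicircle density, the density of $\rho$ may be positive on several disjoint intervals, called {\it bands}. We write $N(\rho)$ for their number. Suppose that $a$ and $s$ are piecewise $1/2$-H\"older continuous with respect to a partition of $[0,1]$ into $n$ intervals, and that $s$ satisfies the mild positivity conditions of Definition \ref{def:adm}. We then call $(a,s)$ {\it admissible with $n$ pieces}. The basic examples are the {\it positive block profiles}, for which $a=0$ and $s$ is a positive constant on each of the $n\times n$ blocks. The following results are known.
\begin{enumerate}[(1)]
\item {\bf Finiteness of $N(\rho)$}: there are finitely many bands \cite[Theorem 2.6]{AEK17}. A uniform version of this statement \cite[Theorem 2.6]{AEK19} depends on $\sup|m|$, which can be arbitrarily large when one of the pieces is short.
\item {\bf One and two pieces}: if $n=1$ then $N(\rho)=1$ \cite[Theorem 2.8]{AEK17}. For $n=2$ there are examples with three bands (\cite[Section 3.1]{AEK17}, \cite[Section 2.1]{AltEK20}).
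\item {\bf Band mass formula}: the mass of $\rho$ to the left of a point $\tau\notin\supp\rho$ is determined by the signs of the numbers $m_x(\tau)$ (\cite{AEKS20}, \cite[Proposition 2.6]{AltEK20}). In particular, for $n$ blocks of equal length, $\supp\rho$ has at most $n$ components.
\end{enumerate}
For general $n$, Ajanki, Erd\H{o}s and Kr\"uger proposed the following bound.

\begin{conjecture}[{\cite[Remark 2.9]{AEK17}}]\label{conj}
If $(0,s)$ is admissible with $n$ pieces, then $N(\rho)\le 2n-1$.
\end{conjecture}

The corresponding counting problem for scalar free convolutions was studied in \cite{BES20,MS22,BBH24}. We know of no earlier proof or disproof of Conjecture \ref{conj} for any $n\ge3$.

Level sets of densities also appear in work on unimodality. Hasebe and Ueda \cite{HU19} studied free convolution with the free normal distribution on the unit circle by counting the points at which the density takes a given value. They pulled such a level set back by the subordination function, using Zhong's density formula \cite{Z15}. There it becomes a level set of a Poisson integral, and the width of the Poisson kernel is prescribed by the level. On the real line they had argued in the same way \cite{HU18} with Biane's formula \cite{Bia97}, and the use of level sets in free probability goes back to Haagerup and Thorbj\o rnsen \cite{HT14}. We give a similar description for \eqref{eq:QVE}, where each block has its own subordination function and its own Poisson kernel. Our first theorem settles Conjecture \ref{conj} and gives the optimal bound.

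\begin{theorem}\label{T1} {\it (Proved as Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:balanced}.)}
\begin{enumerate}[(1)]
\item\label{T1.1} {\bf Upper bound for $N(\rho)$}: if $(a,s)$ is admissible with $n$ pieces, then $N(\rho)\le2^n-1$.
\item\label{T1.2} {\bf Failure of the bound $2n-1$}: for every $n$ there is a positive block profile with $n$ blocks such that $\supp\rho$ consists of exactly $2^n-1$ disjoint closed intervals. Hence Conjecture \ref{conj} is true for $n\le2$ and false for all $n\ge3$.
\item\label{T1.3} {\bf Profiles of given rank}: let $1\le r\le n-1$, and let $N_{n,r}$ be the maximum of $N(\rho)$ over all admissible $(0,s)$ with $n$ pieces such that the kernel $s$ has rank at most $r$. Then
\[
2\Big\lceil\frac nr\Big\rceil^{r}-1\le N_{n,r}\le 2\sum_{k=0}^r\binom{n-1}{k}-1 .
\]
In particular $N_{n,1}=2n-1$, and $N_{n,r}$ has order $n^r$ for fixed $r$.
\item\label{T1.4} {\bf Blocks of almost equal length}: for every $n$ and $\delta>0$ there is a positive block profile with $2n$ blocks, whose lengths differ by a factor of at most $1+\delta$, such that $N(\rho)\ge2^n-1$.
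\end{enumerate}
\end{theorem}

If one counts only the components of $\supp\rho$, then \eqref{T1.1} follows quickly from the band mass formula, and what we add to it is the case of bands that touch. The main point of the theorem is that this exponential bound is attained. By \eqref{T1.3}, the conjectured value is the correct one for profiles of rank one.

A linear bound can be recovered when the variances are comparable. We call $s$ {\it $K$-flat} if $0<\sup s\le K\inf s$.

\begin{theorem}\label{T2} {\it (Proved as Theorems \ref{thm:linear}, \ref{thm:unimodal} and \ref{thm:nonunimodal}.)}
\begin{enumerate}[(1)]
\item\label{T2.1} {\bf Linear bound for $N(\rho)$}: if $(a,s)$ is admissible with $n$ pieces and $s$ is $K$-flat, then $N(\rho)\le10^6K^{11}n$.
\item\label{T2.2} {\bf Unimodality for $K\le2$}: if $a=0$ and $s$ is $2$-flat, then $\rho$ is symmetric and unimodal.
\item {\bf Non-unimodality for $K>2$}: for all $K>2$ and $n\ge2$ there is a $K$-flat positive block profile with $n$ blocks such that $N(\rho)\ge2n-1$.
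\end{enumerate}
\end{theorem}

The bound in \eqref{T2.1} does not depend on the lengths of the pieces. Some dependence on $K$ is necessary by Theorem \ref{T1}, but we have not tried to optimize it. For comparison with \eqref{T2.2}, the large time unimodality theorem of \cite{HU18} covers $K\le65/64$ (see Remark \ref{rem:HU}).

Section \ref{sec2} collects the facts on \eqref{eq:QVE} that we use. Section \ref{sec3} describes the level sets of the density, and Section \ref{sec4} gives a criterion for a point to lie in a gap. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec5}.

\section{Preliminaries on the quadratic vector equation}\label{sec2}

\subsection{Existence and regularity of the solution}

Throughout, $a\colon[0,1]\to\R$ and $s\colon[0,1]^2\to[0,\infty)$ are bounded and measurable, and $s_{xy}=s_{yx}$. For a function $\varphi$ on $[0,1]$ we write
\[
\av\varphi:=\int_0^1\varphi_x\,dx,\qquad (S\varphi)_x:=\int_0^1s_{xy}\varphi_y\,dy .
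\]
Products, quotients and inequalities of functions or vectors are understood pointwise. The {\it rank} of $s$ is the dimension of the range of $S$.

\begin{proposition}[{\cite[Proposition 2.1]{AEK17}, \cite[Theorem 2.1]{AEK19}}]\label{prop:exist}
For each $z\in\Cp$, equation \eqref{eq:QVE} has exactly one bounded solution $m(z)$ with values in $\Cp$. It is analytic in $z$ with respect to the supremum norm, and
\[
m_x(z)=\int_\R\frac{v_x(d\lambda)}{\lambda-z},
\]
where $v_x$ is a probability measure supported in $\{|\lambda|\le\sup|a|+2\sqrt{\sup s}\}$. If $a=0$, then each $v_x$ is symmetric.
\end{proposition}

The measure $\rho$ of the Introduction is $\av v$.

\begin{definition}\label{def:adm}
The pair $(a,s)$ is {\it admissible with $n$ pieces} if the following conditions of \cite{AEK17} hold.
\begin{enumerate}[(i)]
\item There is a bounded symmetric kernel $k\ge0$ such that $s_{xy}\ge\int_0^1k_{xt}k_{ty}\,dt$ and $\inf_x\int_0^1k_{xy}\,dy>0$.
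\item The kernel of some power of $S$ is bounded below by a positive constant.
\item There is a partition of $[0,1]$ into nondegenerate intervals $I_1,\dots,I_n$ such that $a$ is $1/2$-H\"older continuous on each $I_i$, and so is $s$ on each $I_i\times I_j$.
\end{enumerate}
\end{definition}

Conditions (i) and (ii) hold whenever $\inf s>0$.

\begin{proposition}[{\cite[Theorem 2.6 and Corollary 2.7]{AEK17}}]\label{prop:reg}
Let $(a,s)$ be admissible. Then $m$ extends to a bounded function on $\Cp\cup\R$ which is continuous with respect to the supremum norm, and $v_x$ has the density $v_x(\tau)=\pi^{-1}\im m_x(\tau)$. The set
\[
U:=\{\tau\in\R: v_x(\tau)>0\}
\]
does not depend on $x$ and is a finite union of bounded open intervals. On $U$ the function $v$, and hence also $m$, is real analytic with respect to the supremum norm.
\end{proposition}

We write $\rho(\tau)=\av{v(\tau)}$ for the density of $\rho$. The bands are the components of $U$, and $\supp\rho$ is the closure of $U$. The zero level set
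\[
Z:=\R\setminus U
\]
has $N(\rho)+1$ components, some of which may be single points.

\subsection{Subordination functions and Poisson kernels}\label{sec2.2}

For arbitrary $(a,s)$ we put
\[
\omega(z):=z+a+Sm(z)=u(z)+i\eta(z),\qquad h(z):=\im m(z),
\]
with real $u$ and $\eta$. Equation \eqref{eq:QVE} reads $m\omega=-1$. Thus $\omega_x$ is the subordination function of $m_x$ with respect to the Stieltjes transform of $\delta_0$, and
\begin{equation}\label{eq:im}
\eta=\im z+Sh,\qquad h=\frac{\eta}{|\omega|^2}=|m|^2\eta .
\end{equation}
In the rest of this subsection $(a,s)$ is admissible. Then these relations extend to real $z=\tau$, and $|m_x(\tau)|$ is bounded away from $0$ and $\infty$ uniformly in $x$. With the Poisson kernel $P_\eta(u):=\pi^{-1}\eta/(u^2+\eta^2)$, they become
\begin{equation}\label{eq:Poisson}
v_x(\tau)=P_{\eta_x(\tau)}(u_x(\tau)),\qquad \eta(\tau)=\pi Sv(\tau),\qquad \tau\in U .
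\end{equation}
So the level $v(\tau)$ prescribes the widths of the Poisson kernels, as in \cite{HU19}.

If $s\ge1$, there is also a scalar description. Let $\mu$ be the measure $\av v$ associated with $(a,s-1)$ by Proposition \ref{prop:exist}, and put
\[
\zeta(z):=z+\av{m(z)},\qquad \xi(z):=\re\zeta(z),\qquad V(\zeta):=\int_\R\frac{\mu(d\lambda)}{|\lambda-\zeta|^2}.
\]
For $z\in\Cp$ the function $m(z)$ solves the equation for $(a,s-1)$ at the point $\zeta(z)\in\Cp$. By uniqueness,
\begin{equation}\label{eq:scalar}
\zeta(z)-z=\int_\R\frac{\mu(d\lambda)}{\lambda-\zeta(z)} .
\end{equation}
This means that $\rho$ is the free additive convolution of $\mu$ and the standard semicircle distribution. Taking imaginary parts gives $V(\zeta(z))=1-\im z/\im\zeta(z)$. We let $z$ tend to $\tau\in\R$, using Fatou's lemma when $\tau\in Z$, and recover Biane's description \cite{Bia97}:
\begin{equation}\label{eq:Biane}
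V\big(\xi(\tau)+i\pi\rho(\tau)\big)=1\quad(\tau\in U),\qquad V(\xi(\tau))\le1\quad(\tau\in Z).
\end{equation}
Identity \eqref{eq:scalar} remains valid on $U$. Differentiating it there gives $|\zeta'-1|\le V(\zeta)|\zeta'|=|\zeta'|$, that is,
\begin{equation}\label{eq:xi}
\xi'(\tau)\ge\tfrac12,\qquad\tau\in U .
\end{equation}

\subsection{Block profiles}\label{sec2.3}

A positive block profile with $n$ blocks is given by the lengths $w_j>0$ of $I_j$ and the values $s_{ij}=s_{ji}>0$ of $s$ on $I_i\times I_j$, with $a=0$. It is admissible with $n$ pieces. The solution $m$ is constant on each block, and \eqref{eq:QVE} becomes
\begin{equation}\label{eq:block}
-\frac1m=z\one+Tm,\qquad T_{ij}:=s_{ij}w_j,
\end{equation}
where $m\in(\Cp)^n$ and $\one=(1,\dots,1)$. We call $T$ the {\it matrix of the profile}. Replacing $(w,s)$ by $(cw,s/c)$ with $c>0$ does not change $T$, the rank, the flatness or the ratios of the lengths. We therefore allow arbitrary positive weights $w_j$, to be normalized in this way.

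\section{Level sets of the density}\label{sec3}

In this section $(a,s)$ is admissible with $n$ pieces. Let $\theta_x(\tau):=\arg\omega_x(\tau)\in[0,\pi]$. For $\tau\notin\supp\rho$ the next lemma is the band mass formula of \cite{AEKS20,AltEK20}. We also need it at points where two bands touch, so we include a proof.

\begin{lemma}\label{lem:mass}
For every $\tau\in\R$ we have
\begin{equation}\label{eq:mass}
\rho((\tau,\infty))=\frac1\pi\av{\theta(\tau)-\sin\theta(\tau)\cos\theta(\tau)} .
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\Cp$ let $E(z):=\av{\log\omega(z)}+\frac12\av{m(z)\,Sm(z)}$, with the principal logarithm. Since $\omega'/\omega=-m(1+Sm')$ and $S$ is symmetric,
\[
E'(z)=-\av{m(1+Sm')}+\av{m\,Sm'}=-\av m=\int_\R\frac{\rho(d\lambda)}{z-\lambda}.
\]
Moreover $E(it)-\log(it)\to0$ as $t\to\infty$, because $|m(it)|\le1/t$. Hence $E(z)=\int\log(z-\lambda)\,\rho(d\lambda)$. We take imaginary parts and let $z\to\tau$. As $\rho$ has no atoms,
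\[
\pi\rho((\tau,\infty))=\av{\theta}+\av{(\re m)\,Sh}.
\]
Finally, $(\re m)\,Sh=-u\eta/|\omega|^2=-\sin\theta\cos\theta$ on the real line.
\end{proof}

A Poisson kernel takes each value at most once on each side of the origin. This suggests that the points of a level set are distinguished by the signs of $u$. The following proposition makes this precise for all levels, including zero.

\begin{proposition}\label{prop:level}
Let $\tau_1<\tau_2$. Suppose that $v_x(\tau_1)=v_x(\tau_2)$ and $u_x(\tau_1)u_x(\tau_2)\ge0$ for all $x$. Then $[\tau_1,\tau_2]\subset Z$.
\end{proposition}

\begin{proof}
By \eqref{eq:im} we have $\sin^2\theta=h\eta=\pi^2v\,Sv$ on $\R$. Hence $\cos\theta_x(\tau_1)$ and $\cos\theta_x(\tau_2)$ have the same absolute value. Their product is nonnegative, so they are equal. Thus $\theta(\tau_1)=\theta(\tau_2)$, and Lemma \ref{lem:mass} gives $\rho((\tau_1,\tau_2])=0$. The density is continuous, so it vanishes on $[\tau_1,\tau_2]$.
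\end{proof}

For $\tau\in Z$ the function $x\mapsto\omega_x(\tau)=\tau+a_x+(Sm(\tau))_x$ is real and nowhere zero, and it is continuous on each $I_i$. It therefore has a constant sign $\sigma_i(\tau)\in\{+,-\}$ on $I_i$. Put $\sigma(\tau):=(\sigma_1(\tau),\dots,\sigma_n(\tau))$.

\begin{corollary}\label{cor:sign}
Two points $\tau_1,\tau_2\in Z$ lie in the same component of $Z$ if and only if $\sigma(\tau_1)=\sigma(\tau_2)$. Hence $\sigma$ takes exactly $N(\rho)+1$ values on $Z$.
\end{corollary}

\begin{proof}
Each $\omega_x$ is real, continuous and nonzero on $Z$, so $\sigma$ is constant on the components of $Z$. The converse is Proposition \ref{prop:level} at the level $v=0$.
\end{proof}

The scalar level equation \eqref{eq:Biane} limits the levels that can be reached inside one band. The argument expresses a hyperbolic convexity property; see \cite{Sol07} for a related phenomenon.

\begin{lemma}\label{lem:height}
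Suppose that $s\ge1$ and let $(\tau_1,\tau_2)$ be a band. Then
\[
\pi\rho(\tau)\le\tfrac12\big(\xi(\tau_2)-\xi(\tau_1)\big),\qquad\tau\in(\tau_1,\tau_2).
\]
\end{lemma}

\begin{proof}
Write $\xi=\xi(\tau)$ and $\xi_i=\xi(\tau_i)$. By \eqref{eq:xi}, $\xi=c\xi_1+(1-c)\xi_2$ for some $c\in(0,1)$. Let $Y:=\sqrt{c(1-c)}\,(\xi_2-\xi_1)$. For all real $\lambda$,
\[
(\lambda-\xi)^2+Y^2=c(\lambda-\xi_1)^2+(1-c)(\lambda-\xi_2)^2 .
\]
The convexity of $t\mapsto1/t$ and \eqref{eq:Biane} give
\[
V(\xi+iY)\le cV(\xi_1)+(1-c)V(\xi_2)\le1=V(\xi+i\pi\rho(\tau)).
\]
Since $V(\xi+it)$ is strictly decreasing in $t>0$, we get $\pi\rho(\tau)\le Y\le(\xi_2-\xi_1)/2$.
\end{proof}

\section{Stable real solutions}\label{sec4}

To construct examples we need to recognize points of $Z$ from the subordination variables alone. The following condition is the vector counterpart of the strict inequality $V<1$. Criteria of this kind are standard and go back at least to Silverstein and Choi \cite{SC95}. It matters for us that the matrix $T$ below need not come from a symmetric profile.

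\begin{definition}
Let $T$ be an $n\times n$ matrix with nonnegative entries and let $b\in\R^n$. A vector $q\in(\R\setminus\{0\})^n$ is a {\it stable solution for $(b,T)$} if
\begin{equation}\label{eq:stable}
-\frac1q=b+Tq
\end{equation}
and the spectral radius of $\diag(q^2)\,T$ is less than $1$. We denote by $\Sigma(T)\subset\{+,-\}^n$ the set of sign vectors of all stable solutions for $(\tau\one,T)$, $\tau\in\R$.
\end{definition}

\begin{lemma}\label{lem:persist}
Let $q$ be a stable solution for $(b,T)$. If $(\tilde b,\tilde T)$ is sufficiently close to $(b,T)$ and $\tilde T$ has nonnegative entries, then there is a stable solution for $(\tilde b,\tilde T)$ with the same signs as $q$. In particular, $\Sigma(T)\subset\Sigma(\tilde T)$ for all such $\tilde T$ close enough to $T$.
\end{lemma}

\begin{proof}
The Jacobian of $q\mapsto1/q+b+Tq$ is $-\diag(q^{-2})(I-\diag(q^2)T)$, which is invertible. The implicit function theorem gives a real solution depending continuously on $(\tilde b,\tilde T)$. The signs and the strict bound on the spectral radius persist by continuity. The last claim follows because $\Sigma(T)$ is finite.
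\end{proof}

\begin{lemma}\label{lem:gap}
Let $T$ be the matrix of a positive block profile, and let $q$ be a stable solution for $(\tau\one,T)$. Then $\tau\notin\supp\rho$, $m(\tau)=q$ and $m'(\tau)>0$. Consequently $\supp\rho$ has at least $\#\Sigma(T)-1$ components, and $N(\rho)\ge\#\Sigma(T)-1$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $q$ extends to an analytic solution $q(z)$ of \eqref{eq:block} in a disc around $\tau$, which is real for real $z$. Differentiation gives
\[
q'(\tau)=\sum_{k\ge0}\big(\diag(q^2)T\big)^kq^2>0 .
\]
Hence $\im q(z)>0$ for $z\in\Cp$ near $\tau$, and $q(z)=m(z)$ there by Proposition \ref{prop:exist}. So $m$ is real on an interval around $\tau$, which proves the first claim.

The signs of $m$ are constant on each component of $\R\setminus\supp\rho$. This set therefore has at least $\#\Sigma(T)$ components, and $\supp\rho$ has at least $\#\Sigma(T)-1$. Each component of $\supp\rho$ contains a band.
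\end{proof}

\section{Main results}\label{sec5}

Sections \ref{sec5.1}--\ref{sec5.3} contain the proof of Theorem \ref{T1}. We bound the number of sign vectors, then construct profiles which realize all of them, and then equalize the lengths of the blocks. Sections \ref{sec5.4} and \ref{sec5.5} contain the proof of Theorem \ref{T2}. There we show that flatness limits the number of sign changes of each subordination function.

\subsection{Upper bounds for the number of bands}\label{sec5.1}

\begin{theorem}\label{thm:upper}
Let $(a,s)$ be admissible with $n$ pieces. Then $N(\rho)\le2^n-1$. If moreover $a=0$ and $s$ has rank at most $r$, then
\[
N(\rho)\le2\sum_{k=0}^r\binom{n-1}k-1 .
\]
\end{theorem}

\begin{proof}
The first bound is immediate from Corollary \ref{cor:sign}. For the second, fix points $x_i\in I_i$. For $\tau\in Z$ the vector
\[
(\omega_{x_i}(\tau))_{i=1}^n=\tau\one+\big((Sm(\tau))_{x_i}\big)_{i=1}^n
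\]
lies in a fixed linear subspace of $\R^n$ of dimension at most $r+1$, and its sign vector is $\sigma(\tau)$. By Schl\"afli's bound (see \cite{Cov65}), $n$ hyperplanes through the origin divide a space of dimension $d$ into at most $2\sum_{k=0}^{d-1}\binom{n-1}k$ open regions. We apply this to the coordinate hyperplanes and use Corollary \ref{cor:sign} again.
\end{proof}

\subsection{Failure of the bound $2n-1$}\label{sec5.2}

We count in a degenerate limit, where everything is explicit, and then perturb. Let $r\ge1$ and $n=1+n_1+\dots+n_r$ with all $n_k\ge1$. Divide $\{1,\dots,n\}$ into groups $G_0=\{1\},G_1,\dots,G_r$ with $\#G_k=n_k$ for $k\ge1$, and write $\gamma(j)=k$ if $j\in G_k$. Choose numbers $c_j>0$ which are distinct within each group, and define
\begin{equation}\label{eq:T0}
T^0_{ij}:=\begin{cases}c_i,&\gamma(j)<\gamma(i),\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:triangular}
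We have $\#\Sigma(T^0)\ge2\prod_{k=1}^r(n_k+1)$.
\end{lemma}

\begin{proof}
The matrix $\diag(q^2)T^0$ is nilpotent, so every real solution of \eqref{eq:stable} is stable. For $b=\tau\one$ the equation is solved recursively by
\[
q_1=-\frac1\tau,\qquad q_j=-\frac1{\tau+c_jR_{k-1}(\tau)}\quad(j\in G_k,\ k\ge1),\qquad R_k:=\sum_{\gamma(j)\le k}q_j .
\]
We show by induction on $k$ that there is a finite set $A_k\ni0$ with the following properties.
\begin{enumerate}[(a)]
\item $\R\setminus A_k$ consists of $2\prod_{l=1}^k(n_l+1)$ open intervals.
\item On each of them the functions $q_j$, $\gamma(j)\le k$, are continuous, nonzero and increasing. Different intervals carry different sign vectors $(\operatorname{sign}q_j)_{\gamma(j)\le k}$.
\item At each point of $A_k$ the function $R_k$ has left limit $+\infty$ and right limit $-\infty$, and $R_k(\tau)\to0$ as $\tau\to\pm\infty$.
\end{enumerate}
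For $k=0$ take $A_0=\{0\}$. Let $k\ge1$ and let $J$ be a component of $\R\setminus A_{k-1}$. For $j\in G_k$ the function $\tau+c_jR_{k-1}(\tau)$ increases strictly from $-\infty$ to $+\infty$ on $J$, so it has exactly one zero there. These $n_k$ zeros are distinct. Indeed, a common zero for two different values of $c_j$ would satisfy $R_{k-1}(\tau)=0$ and $\tau=0$, whereas $0\notin J$. The zeros cut $J$ into $n_k+1$ intervals, on which the sign vectors of $(q_j)_{j\in G_k}$ are different.

Let $A_k$ be the union of $A_{k-1}$ and all these zeros. Then (a) and (b) hold. At a new point exactly one term of $R_k$ is unbounded, and it has left limit $+\infty$ and right limit $-\infty$. At the points of $A_{k-1}$ and at $\pm\infty$ the new terms $q_j$, $j\in G_k$, tend to $0$. This proves (c). The case $k=r$ gives the lemma.
\end{proof}

The matrix $T^0$ is far from symmetric. It is nevertheless a limit of matrices of symmetric profiles, because the lengths of the blocks may be of very different orders.

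\begin{theorem}\label{thm:lower}
Let $1\le r\le n-1$. There is a positive block profile with $n$ blocks such that $(s_{ij})$ is positive semidefinite of rank at most $r$ and $\supp\rho$ has at least $2\lceil n/r\rceil^r-1$ components. For $r=n-1$, the support has exactly $2^n-1$ components and $N(\rho)=2^n-1$.
\end{theorem}

\begin{proof}
Choose the groups so that $n_k\ge\lfloor(n-1)/r\rfloor$, that is, $n_k+1\ge\lceil n/r\rceil$. For $\eps>0$ and $1\le k\le r$ put
\[
w_j:=\eps^{4\gamma(j)},\qquad
p^{(k)}_j:=\begin{cases}\eps^{2k-1}/w_j,&\gamma(j)<k,\\ c_j\,\eps^{1-2k},&\gamma(j)=k,\\ \eps,&\gamma(j)>k,\end{cases}
\qquad s_{ij}:=\sum_{k=1}^rp^{(k)}_ip^{(k)}_j .
\]
The matrix $(s_{ij})$ has positive entries and is positive semidefinite of rank at most $r$. The matrix of this profile is
\[
T^\eps_{ij}=\sum_{k=1}^r\big(\eps^{2k-1}p^{(k)}_i\big)\big(\eps^{1-2k}p^{(k)}_jw_j\big),
\]
and the two factors are
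\[
\eps^{2k-1}p^{(k)}_i=\begin{cases}\eps^{4(k-\gamma(i))-2},&\gamma(i)<k,\\ c_i,&\gamma(i)=k,\\ \eps^{2k},&\gamma(i)>k,\end{cases}
\qquad
\eps^{1-2k}p^{(k)}_jw_j=\begin{cases}1,&\gamma(j)<k,\\ c_j\eps^2,&\gamma(j)=k,\\ \eps^{4\gamma(j)-2k+2},&\gamma(j)>k.\end{cases}
\]
All powers of $\eps$ on the right-hand sides have positive exponents. As $\eps\to0$, the $k$th term therefore tends to $c_i$ if $\gamma(j)<k=\gamma(i)$, and to $0$ otherwise. Hence $T^\eps\to T^0$. By Lemmas \ref{lem:persist} and \ref{lem:triangular},
\begin{equation}\label{eq:count}
\#\Sigma(T^\eps)\ge2\lceil n/r\rceil^r
\end{equation}
for all small $\eps$, and Lemma \ref{lem:gap} gives the first claim. For $r=n-1$ the right-hand side of \eqref{eq:count} is $2^n$, and Theorem \ref{thm:upper} gives equality.
\end{proof}

Together with Theorem \ref{thm:upper} and the semicircle distribution for $n=1$, this proves Theorem \ref{T1} \eqref{T1.1}--\eqref{T1.3}.

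\begin{example}
A simple counterexample to Conjecture \ref{conj} with $n=3$ is
\[
w=(1,\eps,\eps^2),\qquad (s_{ij})=\begin{pmatrix}\eps&1&1\\1&1&1/\eps\\1&1/\eps&1\end{pmatrix},\qquad
T=\begin{pmatrix}\eps&\eps&\eps^2\\1&\eps&\eps\\1&1&\eps^2\end{pmatrix}.
\]
As $\eps\to0$, the matrix $T$ tends to \eqref{eq:T0} with $n_1=n_2=1$ and all $c_j=1$. For this limit, $-1/q_j$ equals $\tau$, $B(\tau)$ and $B(B(\tau))$ for $j=1,2,3$, where $B(\tau)=\tau-1/\tau$ is Boole's map. The set $A_2$ consists of the seven points $0$, $\pm1$ and $(\pm1\pm\sqrt5)/2$. Hence the profile has seven bands for all small $\eps$, whereas the conjecture allows five.
\end{example}

\begin{problem}
The two bounds in Theorem \ref{T1} \eqref{T1.3} coincide for $r=1$ and $r=n-1$. Find $N_{n,r}$ for the other values of $r$.
\end{problem}

\subsection{Blocks of almost equal length}\label{sec5.3}

For $\tau\in Z$, formula \eqref{eq:mass} says that $\rho((\tau,\infty))$ is the total length of the pieces with $\sigma_i(\tau)=-$. If all pieces have the same length, it follows that $N(\rho)$ is at most the number of pieces. One might hope that a linear bound survives for comparable lengths. It does not, because two strongly coupled blocks act as a single block whose length is the difference of their lengths.

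\begin{theorem}\label{thm:balanced}
For every $n\ge1$ and $\delta>0$ there is a positive block profile with $2n$ blocks, whose lengths differ by a factor of at most $1+\delta$, such that $N(\rho)\ge2^n-1$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial. For $n\ge2$, by \eqref{eq:count} there is a positive block profile $(w,s)$ with $n$ blocks whose matrix $T$ satisfies $\#\Sigma(T)=2^n$. Let $m$ be its solution. By the scaling of Section \ref{sec2.3} we may assume that $w_j\le\delta$ for all $j$.

We define a new profile with blocks $1',\dots,n',1'',\dots,n''$. The block $j'$ has weight $1+w_j$ and the block $j''$ has weight $1$. The variance is $s_{jk}$ on $(j',k')$, it is $1/\eps$ on $(j',j'')$ and $(j'',j')$, and it is $1$ elsewhere. Let $\hat T^\eps$ be the matrix of the new profile, and let $D$ be the diagonal matrix with entry $1$ at each $j'$ and $\eps$ at each $j''$. Put $W:=\diag(1+w_j)$. As $\eps\to0$,
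\[
D\hat T^\eps D\to\tilde T:=\begin{pmatrix}(s_{jk})\,W&I\\ W&0\end{pmatrix},\qquad
\tau D\one\to b(\tau):=\begin{pmatrix}\tau\one\\0\end{pmatrix}.
\]

Let $\tau_0$ be a point for which $(\tau_0\one,T)$ has a stable solution. By Lemma \ref{lem:gap} this solution is $m(\tau_0)$, the function $m$ is real near $\tau_0$, and $m'(\tau_0)>0$. For real $\tau$ near $\tau_0$ define
\[
q_{j'}(\tau):=\frac{w_jm_j(\tau)}{1+w_j},\qquad q_{j''}(\tau):=-\frac1{w_jm_j(\tau)} .
\]
Then $-1/q_{j''}=(1+w_j)q_{j'}$ and
\[
-\frac1{q_{j'}}=-\frac1{m_j}+q_{j''}=\tau+\sum_ks_{jk}(1+w_k)q_{k'}+q_{j''}.
\]
Thus $-1/q=b(\tau)+\tilde Tq$. The vector $y:=\frac{dq}{d\tau}(\tau_0)$ has positive entries, and differentiating the equation gives
\[
y-\diag(q^2)\tilde Ty=q^2\,\frac{db}{d\tau}.
\]
The right-hand side is nonnegative and not zero. The matrix $\diag(q^2)\tilde T$ is irreducible, and pairing with its positive left Perron eigenvector shows that its spectral radius is less than $1$. So $q(\tau_0)$ is a stable solution for $(b(\tau_0),\tilde T)$.

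By Lemma \ref{lem:persist}, for small $\eps$ there is a stable solution $q_\eps$ for $(\tau_0D\one,D\hat T^\eps D)$ with the same signs. Then $Dq_\eps$ solves \eqref{eq:stable} for $(\tau_0\one,\hat T^\eps)$. It is stable because
\[
\diag\big((Dq_\eps)^2\big)\hat T^\eps=D\big[\diag(q_\eps^2)\,D\hat T^\eps D\big]D^{-1}.
\]
Its first $n$ signs are those of $m(\tau_0)$. Applying this to one point $\tau_0$ for each element of $\Sigma(T)$, we get $\#\Sigma(\hat T^\eps)\ge2^n$ for small $\eps$. Lemma \ref{lem:gap} completes the proof.
\end{proof}

\subsection{A linear bound for flat profiles}\label{sec5.4}

In this subsection $(a,s)$ is admissible with $n$ pieces and $s$ is $K$-flat. Replacing $(a,s)$ by $(ca,c^2s)$ only dilates $\rho$, so we assume that
\[
1\le s\le K,\qquad\text{and we put }L:=5K^2 .
\]
The scalar description of Section \ref{sec2.2} is then available, and \eqref{eq:im} gives
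\begin{equation}\label{eq:compare}
\av h\le\eta_x\le K\av h,\qquad\av h=\pi\rho(\tau),
\end{equation}
on the real line. Put
\[
f_x(\tau):=\re(Sm(\tau))_x=u_x(\tau)-\tau-a_x .
\]
We first show that $f_x$ cannot decrease quickly. The operator $F$ in the proof, and the use of its spectral gap, are taken from \cite{AEK17,AEK19}.

\begin{lemma}\label{lem:onesided}
For all $x\in[0,1]$ and $\tau\in U$ we have $f_x'(\tau)\ge\frac12\xi'(\tau)-L\ge-L$.
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{eq:xi}. Fix $\tau\in U$, and let $\|\cdot\|$ be the norm of the real space $L^2[0,1]$. Put
\[
g:=|m(\tau)|,\qquad e:=\frac hg=g\eta,\qquad F\varphi:=g\,S(g\varphi),\qquad Q\varphi:=\frac{S(h\varphi)}\eta .
\]
The functions $g$ and $e$ are bounded away from $0$ and $\infty$, and $\|g\|^2=\av{h/\eta}\le1$ by \eqref{eq:compare}. The operator $F$ is compact and self-adjoint, $F(e\varphi)=e\,Q\varphi$, and $Q1=1$. In particular $Fe=e$.

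The Markov kernel of $Q$ satisfies $s_{xy}h_y/\eta_x\ge K^{-1}h_y/\av h$. Hence $Q$ contracts the oscillation of a bounded function by the factor $1-1/K$. An eigenfunction of $F$ in $e^\perp$ with a nonzero eigenvalue has the form $e\varphi$, where $\varphi$ is a bounded nonconstant eigenfunction of $Q$. Therefore $F$ has norm at most $1-1/K$ on $e^\perp$, and norm $1$ on the whole space.

Write $m'(\tau)=g(\alpha+i\beta)$ with real $\alpha$ and $\beta$. From $m'=m^2(1+Sm')$ we get $|\alpha+i\beta|=|g+F\alpha+iF\beta|$ pointwise. Since $\|F\beta\|\le\|\beta\|$, it follows that
\[
\|\alpha\|^2\le\|g+F\alpha\|^2 .
\]
Decompose $\alpha=\Lambda e/\av h+\alpha_0$ with $\Lambda\in\R$ and $\alpha_0\perp e$, and let $R:=\|\alpha_0\|$. Using $\av{ge}=\av h$, we obtain
\[
\frac{R^2}K\le\|\alpha\|^2-\|F\alpha\|^2\le\|g\|^2+2\av{g\,F\alpha}\le1+2\Lambda+2R,
\]
that is,
\begin{equation}\label{eq:Lambda}
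\Lambda\ge\frac{R^2}{2K}-R-\frac12 .
\end{equation}

Let $\kappa:=\eta_x/\av h\in[1,K]$. Then $\int s_{xy}^2g_y^2\,dy\le K\int s_{xy}h_y\,dy/\av h=K\kappa$. Since $\re m'=\Lambda h/\av h+g\alpha_0$, the Cauchy--Schwarz inequality gives
\[
f_x'\ge\kappa\Lambda-\sqrt{K\kappa}\,R,\qquad\xi'\le1+\Lambda+R .
\]
We combine these bounds with \eqref{eq:Lambda}, and use $\kappa-\frac12\ge\frac\kappa2$ and $\kappa\le\sqrt{K\kappa}$:
\begin{align*}
f_x'-\frac{\xi'}2&\ge\Big(\kappa-\frac12\Big)\Lambda-\Big(\sqrt{K\kappa}+\frac12\Big)R-\frac12\\
&\ge\frac{\kappa R^2}{4K}-2\sqrt{K\kappa}\,R-\frac{K+1}2\ \ge\ -4K^2-\frac{K+1}2\ \ge\ -L.\qedhere
\end{align*}
\end{proof}

Call a band $J=(\tau_1,\tau_2)$ {\it descending for $x$} if $\omega_x(\tau_1)>0>\omega_x(\tau_2)$. Such a band may carry very little of the mass of $\rho$, but it must carry a fixed part of the mass of $v_x$.

\begin{lemma}\label{lem:descending}
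If a band $J$ is descending for $x$, then $v_x(J)\ge(2\cdot10^5K^{11})^{-1}$.
\end{lemma}

\begin{proof}
Let $J=(\tau_1,\tau_2)$ and $\ell:=\tau_2-\tau_1$. Since $u_x(\tau_1)>0>u_x(\tau_2)$, we have
\begin{equation}\label{eq:drop}
f_x(\tau_1)-f_x(\tau_2)>\ell .
\end{equation}

{\it Step 1: an upper bound for $|\omega_x|$.} Integrating the first inequality of Lemma \ref{lem:onesided} over $J$ and using \eqref{eq:drop}, we get $\xi(\tau_2)-\xi(\tau_1)\le2L\ell$. By Lemma \ref{lem:height} and \eqref{eq:compare}, $\eta_x\le KL\ell$ on $J$. Moreover $u_x'=1+f_x'\ge-L$ on $J$, so that
\[
-L\ell<u_x(\tau_1)-L\ell\le u_x(\tau)\le u_x(\tau_2)+L\ell<L\ell,\qquad\tau\in J.
\]
Hence $|\omega_x|\le\sqrt2\,KL\ell$ on $J$.

{\it Step 2: a lower bound for $\eta_x$.} By Proposition \ref{prop:exist} and \eqref{eq:im},
\[
(Sm(z))_x=\frac1\pi\int_\R\frac{\eta_x(\lambda)}{\lambda-z}\,d\lambda,\qquad z\in\Cp .
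\]
Thus $f_x=f^{\rm in}+f^{\rm out}$ on $J$, where
\[
f^{\rm in}(\tau):=\frac1\pi\,{\rm p.v.}\!\int_J\frac{\eta_x(\lambda)}{\lambda-\tau}\,d\lambda,\qquad
f^{\rm out}(\tau):=\frac1\pi\int_{\R\setminus J}\frac{\eta_x(\lambda)}{\lambda-\tau}\,d\lambda .
\]
The function $f^{\rm out}$ is non-decreasing on $J$. For $0<t<\ell/(4L)$, the bound $f_x'\ge-L$ and \eqref{eq:drop} therefore give
\[
f^{\rm in}(\tau_1+t)-f^{\rm in}(\tau_2-t)\ge f_x(\tau_1+t)-f_x(\tau_2-t)\ge\ell-2Lt\ge\frac\ell2 .
\]
Hence $f^{\rm in}(\tau_1+t)^2+f^{\rm in}(\tau_2-t)^2\ge\ell^2/8$. The points $\tau_1+t$ and $\tau_2-t$ run through disjoint intervals, and the Hilbert transform is an isometry of $L^2(\R)$. So
\[
\int_J\eta_x(\tau)^2\,d\tau=\int_\R f^{\rm in}(\tau)^2\,d\tau\ge\frac{\ell^3}{32L}.
\]

{\it Step 3: conclusion.} By \eqref{eq:Poisson}, the inequality $\eta_x\le|\omega_x|$ and the two previous steps,
\[
v_x(J)=\frac1\pi\int_J\frac{\eta_x}{|\omega_x|^2}\,d\tau\ge\frac1\pi\int_J\frac{\eta_x^2}{|\omega_x|^3}\,d\tau\ge\frac1{64\sqrt2\,\pi K^3L^4}.
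\]
Finally, $L=5K^2$ and $64\sqrt2\,\pi\cdot5^4<2\cdot10^5$.
\end{proof}

\begin{theorem}\label{thm:linear}
If $(a,s)$ is admissible with $n$ pieces and $s$ is $K$-flat, then $N(\rho)\le10^6K^{11}n$.
\end{theorem}

\begin{proof}
Fix $i$ and $x\in I_i$, and follow $\sigma_i$ along the components of $Z$ from left to right. It changes from $+$ to $-$ exactly across the bands which are descending for $x$. Since $v_x$ is a probability measure, Lemma \ref{lem:descending} shows that there are at most $2\cdot10^5K^{11}$ such bands. Hence $\sigma_i$ changes at most $4\cdot10^5K^{11}+1$ times in total. By Corollary \ref{cor:sign}, at least one of $\sigma_1,\dots,\sigma_n$ changes across every band. Summing over $i$ proves the theorem.
\end{proof}

\begin{problem}
Let $C(K)$ be the smallest constant such that $N(\rho)\le C(K)n$ in Theorem \ref{thm:linear}. By Theorem \ref{thm:lower}, $C(K)\to\infty$ as $K\to\infty$. What is its order of growth?
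\end{problem}

\subsection{Unimodality and non-unimodality for flat profiles}\label{sec5.5}

A symmetric probability measure on $\R$ is {\it unimodal} if its distribution function is concave on $(0,\infty)$. This property is preserved under weak convergence. The signs of $u$, which label the gaps, also control the slope of the density.

\begin{lemma}\label{lem:slope}
For arbitrary $(a,s)$ and $z\in\Cp$ we have $\im\av{m'}=-2\av{u\,\eta\,|m'|^2}$.
\end{lemma}

\begin{proof}
Multiply $\omega^2m'=1+Sm'$ by $\overline{m'}$ and integrate:
\[
\av{\omega^2|m'|^2}=\av{\overline{m'}}+\av{\overline{m'}\,Sm'} .
\]
The last term is real because $s$ is real and symmetric. Taking imaginary parts gives the claim.
\end{proof}

The next theorem needs no continuity of $s$.

\begin{theorem}\label{thm:unimodal}
Suppose that $a=0$ and that $s_{xy}\le2s_{xy'}$ for all $x,y,y'$, which holds if $s$ is $2$-flat. Then $\rho$ is symmetric and unimodal.
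\end{theorem}

\begin{proof}
The symmetry is part of Proposition \ref{prop:exist}. Let $\Omega:=\{\tau+it:\tau>0,\ t>0\}$, and let $\Omega_+$ be the set of $z\in\Omega$ such that $u_x(z)\ge0$ for all $x$. This set is closed in $\Omega$. It contains all points with $\tau t>\sup s$, because $|m|\le1/t$. We show that it is also open.

Let $z=\tau+it\in\Omega_+$ and put $k:=-\re m=u/|\omega|^2\ge0$. We have $u=\tau-Sk$, $\eta=t+Sh$ and $uh=k\eta$. Integrating the last identity and using the symmetry of $S$, we get
\begin{equation}\label{eq:balance}
\tau\av h=t\av k+2\av{k\,Sh}.
\end{equation}
Fix $x$. By hypothesis $2(Sh)_y\ge s_{yx}\av h$ for all $y$, and so $2\av{k\,Sh}\ge\av h(Sk)_x$. Then \eqref{eq:balance} gives
\[
u_x=\tau-(Sk)_x\ge\frac{t\av k}{\av h}.
\]
If $\av k$ were zero, then $Sk=0$ and $u=\tau>0$, so that $k>0$ everywhere, a contradiction. Hence $\inf_xu_x(z)>0$. Since $\omega$ is continuous with respect to the supremum norm, $z$ is an interior point of $\Omega_+$.

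It follows that $\Omega_+=\Omega$. By Lemma \ref{lem:slope},
\[
\frac{\partial}{\partial\tau}(P_t*\rho)(\tau)=\frac1\pi\im\av{m'(\tau+it)}\le0,\qquad\tau>0,\ t>0 .
\]
Thus the symmetric measures $P_t*\rho$ are unimodal, and so is their weak limit $\rho$ as $t\downarrow0$.
\end{proof}

\begin{remark}\label{rem:HU}
By \cite[Theorem 1.2]{HU18}, the free convolution of a measure $\mu$ with the standard semicircle distribution is unimodal if $\supp\mu$ has diameter at most $1/2$. If $a=0$ and $1\le s\le K$, then the support of the measure $\mu$ in \eqref{eq:scalar} has diameter at most $4\sqrt{K-1}$. This gives Theorem \ref{thm:unimodal} for $K$-flat profiles with $K\le65/64$.
\end{remark}

As soon as $K>2$, the maximal number of bands grows linearly in $n$. So the constant in Theorem \ref{thm:unimodal} and the order in $n$ in Theorem \ref{thm:linear} are both optimal.

\begin{theorem}\label{thm:nonunimodal}
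For all $K>2$ and $n\ge2$ there is a $K$-flat positive block profile with $n$ blocks such that $\supp\rho$ has at least $2n-1$ components. In particular, $\rho$ is not unimodal.
\end{theorem}

\begin{proof}
Let $c_1=1$ and choose distinct $c_2,\dots,c_n\in(2,K]$. Take $w=(1,\eps,\dots,\eps)$ and $s_{1j}=s_{j1}=c_j$, and let all other $s_{ij}$ be $1$. As $\eps\to0$, the matrix of this profile tends to the matrix $T^*$ whose first column is $(c_1,\dots,c_n)$ and whose other columns vanish. For $t\in(0,1)$ define $\tau:=t+1/t$ and
\[
-\frac1{q_j}:=\frac1t-(c_j-1)t,\qquad j=1,\dots,n,
\]
whenever the right-hand sides are nonzero. Then $q_1=-t$, the vector $q$ solves \eqref{eq:stable} for $(\tau\one,T^*)$, and $\diag(q^2)T^*$ has spectral radius $t^2<1$. For $j\ge2$ the sign of $q_j$ changes at $t=(c_j-1)^{-1/2}$, and these are $n-1$ distinct points of $(0,1)$. This gives $n$ elements of $\Sigma(T^*)$ with $q_1<0$. Replacing $(\tau,q)$ by $(-\tau,-q)$ gives $n$ further elements. Lemmas \ref{lem:persist} and \ref{lem:gap} now apply for small $\eps$.
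\end{proof}

A last comment concerns the difference between the scalar and the vector equation. If $s=1$, then $u_x=\xi+a_x$ is increasing, no band is descending, and Corollary \ref{cor:sign} gives at most $n$ bands. Every further band is due to subordination functions that turn back, which the single subordination function in \cite{HU18,HU19} never does. In the vector case, moreover, the widths of the Poisson kernels in \eqref{eq:Poisson} are prescribed by the whole function $v(\tau)$ and not by its average $\rho(\tau)$. The two have the same zeros, which is enough for counting bands. For $c>0$, we do not know the largest possible number of solutions of $\rho(\tau)=c$ for a profile with $n$ blocks.

\begin{thebibliography}{99}

\bibitem{AEK17} O.~H. Ajanki, L. Erd\H{o}s and T. Kr\"uger, Singularities of solutions to quadratic vector equations on the complex upper half-plane, Comm. Pure Appl. Math. 70 (2017), 1672--1705. Numbering as in arXiv:1512.03703.

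\bibitem{AEK17b} O.~H. Ajanki, L. Erd\H{o}s and T. Kr\"uger, Universality for general Wigner-type matrices, Probab. Theory Related Fields 169 (2017), 667--727.

\bibitem{AEK19} O.~H. Ajanki, L. Erd\H{o}s and T. Kr\"uger, Quadratic vector equations on complex upper half-plane, Mem. Amer. Math. Soc. 261 (2019), no.~1261.

\bibitem{AltEK20} J. Alt, L. Erd\H{o}s and T. Kr\"uger, The Dyson equation with linear self-energy: spectral bands, edges and cusps, Doc. Math. 25 (2020), 1421--1539.

\bibitem{AEKS20} J. Alt, L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder, Correlated random matrices: band rigidity and edge universality, Ann. Probab. 48 (2020), 963--1001.

\bibitem{BES20} Z. Bao, L. Erd\H{o}s and K. Schnelli, On the support of the free additive convolution, J. Anal. Math. 142 (2020), 323--348.

\bibitem{BBH24} S. Belinschi, H. Bercovici and C.-W. Ho, On the support of free convolutions, arXiv:2408.06573.

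\bibitem{Bia97} P. Biane, On the free convolution with a semi-circular distribution, Indiana Univ. Math. J. 46 (1997), 705--718.

\bibitem{Cov65} T.~M. Cover, Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition, IEEE Trans. Electron. Comput. 14 (1965), 326--334.

\bibitem{HT14} U. Haagerup and S. Thorbj\o rnsen, On the free gamma distributions, Indiana Univ. Math. J. 63 (2014), 1159--1194.

\bibitem{HU18} T. Hasebe and Y. Ueda, Large time unimodality for classical and free Brownian motions with initial distributions, ALEA Lat. Am. J. Probab. Math. Stat. 15 (2018), 353--374.

\bibitem{HU19} T. Hasebe and Y. Ueda, Unimodality for free multiplicative convolution with free normal distributions on the unit circle, arXiv:1903.05327.

\bibitem{MS22} P. Moreillon and K. Schnelli, The support of the free additive convolution of multi-cut measures, preprint (2022).

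\bibitem{Shl96} D. Shlyakhtenko, Random Gaussian band matrices and freeness with amalgamation, Internat. Math. Res. Notices (1996), no.~20, 1013--1025.

\bibitem{SC95} J.~W. Silverstein and S.-I. Choi, Analysis of the limiting spectral distribution of large dimensional random matrices, J. Multivariate Anal. 54 (1995), 295--309.

\bibitem{Sol07} A.~Yu. Solynin, Hyperbolic convexity and the analytic fixed point function, Proc. Amer. Math. Soc. 135 (2007), 1181--1186.

\bibitem{Z15} P. Zhong, On the free convolution with a free multiplicative analogue of the normal distribution, J. Theoret. Probab. 28 (2015), 1354--1379.

\end{thebibliography}

\end{document}
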